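\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\def\BK{\mathbb{K}}
\def\BL{\mathbb{L}}
\def\BQ{\mathbb{Q}}
\def\BZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\sC{\mathsf{C}}
\def\SL{\operatorname{SL}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Construction}[Lemma]{Construction}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Friezes without ones]{Friezes without ones and a converse to
the Conway--Coxeter theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conway--Coxeter friezes, and the $\SL_2$-tilings of Holm and
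J\o rgensen, are classified by the places where they take the value
$1$.

\medskip
\noindent
A frieze on a general quiver gives a positive integer value to every
cluster variable, subject to the exchange relations.

\medskip
\noindent
We show that on each connected mutation-infinite quiver there are
friezes whose smallest value is arbitrarily large, and that they are
Zariski dense.  This includes $\SL_3$-friezes of every width at least
$6$.  We deduce that a connected quiver with at least three vertices
satisfies the Conway--Coxeter theorem precisely when it comes from an
unpunctured surface.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

We state the result first and explain its terms afterwards.

{\bf Main Theorem. }
{\em
Let $Q$ be a connected quiver with at least three vertices.
\begin{enumerate}
  \item If $Q$ is mutation-infinite, then for each $K$ there are
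  friezes on $Q$ all of whose values exceed $K$.  They are Zariski
  dense.

\smallskip

  \item Every frieze on $Q$ has enough ones if and only if $Q$ comes
  from a triangulation of an unpunctured surface.
\end{enumerate}
}

A {\em frieze on $Q$} is a ring homomorphism from the cluster algebra
of $Q$ to $\BZ$ which is positive on cluster variables.  Its {\em
values} are the images of all the cluster variables.  It has {\em
enough ones}, or is {\em unitary}, if it is equal to $1$ on a whole
cluster.

Figure \ref{fig:example} gives a frieze without ones.  It has the
values $3$, $7$, $2$ on one cluster, and it is greater than $6000$ on
each of the infinitely many other cluster variables; see Example
\ref{exa:372}.
\begin{figure}[h]
\[
  \xymatrix @C=1.5pc {
    \bullet \ar[rr]^{3} & & \bullet
      & & & *+[F]{3} \ar[rr]^{3} & & *+[F]{7} \ar[dl]^{21} \\
    & \bullet \ar[ul]^{1} &
      & & & & *+[F]{2} \ar[ul]^{55}
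  }
\]
\caption{Two mutation equivalent quivers.  Labels on arrows are
multiplicities, and the boxed numbers define a frieze}
\label{fig:example}
\end{figure}

Conway and Coxeter \cite{CC} proved that each frieze of type $A$ has
enough ones, and so comes from a triangulation of a polygon.  Holm and
J\o rgensen \cite{HJ} recovered an $\SL_2$-tiling with enough ones
from a triangulation of the strip.  Some $\SL_2$-tilings have no entry
equal to $1$, but by \cite{BHJ} they too come from triangulations.
Their ones are merely hidden, on arcs which do not correspond to
entries.

One would like to treat the $\SL_k$-tilings of \cite{BR}, and the
friezes on quivers of \cite{ARS}, in the same way.  It is known that
there are friezes which do not have enough ones, see \cite{BM},
\cite{GS}, and \cite{MG}.  In Dynkin type this is a small defect:
Gunawan and Muller \cite{GM} reduced the classification to friezes
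with no ones at all, and found these to be rare.  Given the
enumeration completed in \cite{Z}, they consist of a family in type
$D$, a family in type $B$, one frieze of type $G_2$, and four of type
$E_8$.  In infinite type, the strongest earlier result we know is the
following, see \cite[cors.\ 3.12, 4.14, and 4.15]{FT}.

{\bf Theorem }(Felikson and Tumarkin).
{\em
On an unpunctured surface, every frieze has enough ones.  This fails
on each punctured surface other than the once punctured digon, the
once punctured triangle, and the twice punctured monogon.  A surface
with non-empty boundary has finitely many friezes up to the mapping
class group.
}

So in Dynkin type, and on a surface with boundary, the smallest value
of a frieze is bounded in terms of the quiver.  Part (i) of the Main
Theorem says that this is exceptional.  By \cite{FeST} it applies to
all connected quivers with at least three vertices, apart from those
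of surfaces and eleven further mutation classes.  For these quivers no
classification can proceed by locating ones, hidden or not, or values
below any fixed bound.  This covers $\SL_k$-friezes outside finite
mutation type, see Corollary \ref{cor:SLk}.  We prove part (i) for
skew-symmetrisable matrices too.  Part (ii) follows from part (i), the
theorem of Felikson and Tumarkin, and a short argument for the eleven
classes.

To find a frieze one must solve a system of divisibility conditions
whose exponents are the entries of an exchange matrix.  We exchange
the roles of the data and the unknowns.  The values on a cluster are
fixed to be suitable prime powers, and we search the mutation class
for a matrix which fits them.  Along a zig-zag sequence of mutations
the matrix depends $p$-adically analytically on the number of steps,
as in Skolem's method for linear recurrences, so the search can be
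carried out with Hensel's lemma.

Sections \ref{sec:definitions} and \ref{sec:Laurent} contain
definitions and background.  Section \ref{sec:Phi} turns solutions of
the divisibility conditions into friezes, and Section
\ref{sec:forbidden} bounds the values of these friezes from below.
Section \ref{sec:zigzag} constructs the sequence of mutations.
Sections \ref{sec:primes} and \ref{sec:powers} solve the divisibility
conditions.  The two parts of the Main Theorem are proved in Sections
\ref{sec:main} and \ref{sec:converse}, and Appendix \ref{app:cat}
translates them to cluster categories.

\section{Definitions}
\label{sec:definitions}

Write $[b]_+ = \max( b,0 )$.

\begin{Definition}
An {\em exchange matrix} is an integer $n \times n$--matrix
$B = ( b_{ij} )$ such that $\delta_i b_{ij} = -\delta_j b_{ji}$ for
some positive integers $\delta_1, \ldots, \delta_n$.  It is {\em
connected} if the graph with an edge $\{ i,j \}$ for each
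$b_{ij} \neq 0$ is connected.  Quivers have no loops or $2$-cycles and
are identified with skew-symmetric matrices, there being $[b_{ij}]_+$
arrows $i \rightarrow j$.

A {\em seed} $\Sigma = ( x,B )$ consists of an exchange matrix and a
{\em cluster} $x = ( x_1, \ldots, x_n )$ of algebraically independent
variables.  Set
\[
  M_k^{\pm} = \prod_i x_i^{ [ \pm b_{ik} ]_+ }
  \;\; , \;\;
  P_k = M_k^+ + M_k^-.
\]
The {\em mutation} $\mu_k$ replaces $x_k$ by $x_k' = P_k / x_k$,
changes the signs in row and column $k$ of $B$, and replaces each
other entry $b_{ij}$ by
\begin{equation}
\label{equ:mutation}
  b_{ij} + [ b_{ik} ]_+ [ b_{kj} ]_+ - [ -b_{ik} ]_+ [ -b_{kj} ]_+ .
\end{equation}
It is an involution which preserves connectedness and the $\delta_i$.
We call $B$ {\em mutation-infinite} if iterated mutation gives
infinitely many matrices; this forces $n \geq 3$.  The elements of the
clusters obtained by iterated mutation are the {\em cluster
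variables}, and they generate the {\em cluster algebra} $\cA$ over
$\BZ$.
\end{Definition}

All exchange matrices below are connected and have $n \geq 2$.

\begin{Definition}
A {\em frieze on $B$} is a ring homomorphism $f : \cA \rightarrow \BZ$
with $f( X ) > 0$ for each cluster variable $X$.  These numbers
$f( X )$ are the {\em values} of $f$.  We say that $f$ has {\em enough
ones} if it is $1$ on all variables of some cluster.  A set of friezes
is {\em Zariski dense} if the intersection of their kernels is zero.
\end{Definition}

\section{Reminder on the Laurent phenomenon}
\label{sec:Laurent}

Fix a seed $( x,B )$.  Each cluster variable $X$ is a Laurent
polynomial in $x$ with integer coefficients by \cite{FZ}, and the
coefficients are non-negative by \cite{LS} and \cite{GHKK}.  We write
$X( a )$ for its value at $x = a$.  In particular, setting a cluster
equal to $( 1, \ldots, 1 )$ defines a frieze.

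The next two lemmas are standard, cf.\ \cite[sec.\ 4]{BFZ} and
\cite[sec.\ 2]{GM}.  We prove them in the form we need.

\begin{Lemma}
\label{lem:divisible}
Let $I \subseteq \{ 1, \ldots, n \}$ satisfy $b_{k\ell} = 0$ for
$k,\ell \in I$, and set $R = \BZ[\, x_j^{\pm 1} \mid j \notin I \,]$.
Write a cluster variable as
\[
  X = \sum_{ u \in \BZ^I } g_u \prod_{ k \in I } x_k^{u_k}
  \quad \mbox{with} \quad g_u \in R.
\]
Then $\prod_{ k \in I } P_k^{ [ -u_k ]_+ }$ divides $g_u$ in $R$.
Consequently $X \in R[\, x_k , x_k' \mid k \in I \,]$.
\end{Lemma}

\begin{proof}
For $k \in I$, the polynomial $P_k$ lies in $R$ and is not changed by
mutation at the other elements of $I$.  So for each $J \subseteq I$ we
get a cluster by replacing $x_k$ with $x_k'$ for $k \in J$.  View $X$
as a Laurent polynomial in the variables of this cluster which are
indexed by $I$.  Its coefficients are the
$g_u \prod_{ k \in J } P_k^{u_k}$, so these lie in $R$.  Given $u$,
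take $J = \{\, k \mid u_k < 0 \,\}$.
\end{proof}

\begin{Lemma}
\label{lem:ones}
Let $X$ be a cluster variable which is not in $x$.  Then $X$ is not a
polynomial in $x$, and $X( 1, \ldots, 1 ) \geq 2$.
\end{Lemma}

\begin{proof}
Suppose that a cluster variable has a term with a negative power of
$x_k$.  By Lemma \ref{lem:divisible}, the coefficient of this power is
divisible by $P_k$, so its value at $( 1, \ldots, 1 )$ is even and
positive.  Hence, with respect to any cluster,
\begin{equation}
\label{equ:polynomial}
  \mbox{a cluster variable with value $1$ at $( 1, \ldots, 1 )$ is a
  polynomial.}
\end{equation}
It remains to prove the first claim.  Suppose that $X$ is a polynomial
in $x$.  Let $y$ be a cluster containing $X$ and let $f$ be the frieze
which is $1$ on $y$.  Since $f( X ) = 1$, positivity gives
$X = \prod x_j^{u_j}$ with $f( x_j ) = 1$ whenever $u_j > 0$.  By
\eqref{equ:polynomial}, these $x_j$ are non-constant polynomials in
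$y$.  But $X$ has degree $1$ in $y$, so $X$ is one of the $x_j$, a
contradiction.
\end{proof}

\section{From congruences to friezes}
\label{sec:Phi}

\begin{Definition}
A vector $a = ( a_1, \ldots, a_n )$ of positive integers is {\em
admissible} for the seed $\Sigma = ( x,B )$ if $a_i$ and $a_k$ are
coprime whenever $b_{ik} \neq 0$, and $a_k$ divides $P_k( a )$ for
each $k$.  Given the first condition, the second can be written
\begin{equation}
\label{equ:congruence}
  \prod_{ i \neq k } a_i^{ b_{ik} } \equiv -1 \pmod{ a_k }
  \quad \mbox{for} \quad 1 \leq k \leq n.
\end{equation}
\end{Definition}

\begin{Construction}
\label{con:Phi}
Let $a$ be admissible for $\Sigma$.  Define
\[
  \Phi( \Sigma,a ) : \cA \rightarrow \BQ
\]
by expanding in the cluster of $\Sigma$ and evaluating at $a$.
\end{Construction}

The following proof works one prime at a time, as in
\cite[sec.\ 3.4]{FWZ}.

\begin{Proposition}
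\label{pro:Phi}
The homomorphism $\Phi( \Sigma,a )$ is a frieze.
\end{Proposition}

\begin{proof}
Let $X$ be a cluster variable.  Clearly $X( a ) > 0$.  Given a prime
$p$, let $I$ be the set of $k$ for which $p$ divides $a_k$.  By the
coprimality condition, Lemma \ref{lem:divisible} applies to $I$.  The
numbers $a_k$ and $P_k( a )/a_k$ are integers, and $p$ does not divide
$a_j$ for $j \notin I$.  Hence $p$ does not divide the denominator of
$X( a )$.
\end{proof}

\section{Properties of friezes: Forbidden values}
\label{sec:forbidden}

This section shows that $n$ inequalities in a single seed control all
the values of a frieze.

\begin{Proposition}
\label{pro:bound}
Let $( x,B )$ be a seed, $a$ a vector of positive integers, and
$K \geq 1$.  Suppose that
\begin{equation}
\label{equ:bound}
  \max\big( M_k^+( a ) , M_k^-( a ) \big) > K a_k^n
  \quad \mbox{for} \quad 1 \leq k \leq n.
\end{equation}
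Then $X( a ) > K$ for each cluster variable $X$ which is not in $x$.
\end{Proposition}

\begin{proof}
Write $X = G / \prod_j x_j^{d_j}$ where the $d_j$ are integers and $G$
is a polynomial not divisible by any $x_j$.  The coefficients of $G$
are non-negative.  By Lemma \ref{lem:ones} there are indices $k$ with
$d_k > 0$.  Among them, pick one for which $a_k^{d_k}$ is largest.
Then
\[
  \prod_j a_j^{d_j} \leq a_k^{ n d_k }.
\]

Let $G_0 \neq 0$ be obtained from $G$ by setting $x_k = 0$.  Lemma
\ref{lem:divisible} with $I = \{ k \}$ gives $G_0 = P_k^{d_k} H$ for a
Laurent polynomial $H$.  Since $P_k$ is not divisible by any $x_j$, in
fact $H$ is a polynomial.

The monomials $M_k^+$ and $M_k^-$ are distinct because $B$ is
connected.  Let $M$ be one of them which attains the maximum in
\eqref{equ:bound}.  Choose a total order on the group of Laurent
monomials, compatible with multiplication, such that $M$ is the
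leading monomial of $P_k$.  The leading monomial of $G_0$ is then
$M^{d_k}$ times a monomial of $H$.  It occurs in $G$ with a positive
integer coefficient, so $G( a ) \geq M( a )^{d_k}$.  Therefore
\[
  X( a ) \geq \bigg( \frac{ M( a ) }{ a_k^n } \bigg)^{ d_k } > K.
  \qedhere
\]
\end{proof}

\begin{Example}
\label{exa:372}
Number the vertices in Figure \ref{fig:example} clockwise from the top
left.  The mutations $\mu_1, \mu_2, \mu_1, \mu_2$, in this order, turn
the first quiver into the second, for which
\[
  P_1 = x_3^{55} + x_2^3
  \;\; , \;\;
  P_2 = x_1^3 + x_3^{21}
  \;\; , \;\;
  P_3 = x_2^{21} + x_1^{55}.
\]
The vector $a = ( 3,7,2 )$ is admissible.  Of the three numbers
$2^{55}/3^3$, $2^{21}/7^3$, $3^{55}/2^3$, the second is smallest, and
it exceeds $6000$.  So \eqref{equ:bound} holds with $K = 6000$.
\end{Example}

\section{Properties of mutation classes: Zig-zag sequences}
\label{sec:zigzag}

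We now mutate alternately at two vertices.  It is well known that this
produces large matrix entries, see for instance \cite{W}.  We need to
arrange that every column moves, and that the motion is linear.

Let $\Sigma = ( x,B )$ be a seed with $n \geq 3$ and
\begin{equation}
\label{equ:rs}
  b_{12} = r > 0 \;\; , \;\; b_{21} = -s \;\; , \;\; rs \geq 5.
\end{equation}
For $N \in \BZ$ set $\Sigma( N ) = ( \mu_2 \mu_1 )^N \Sigma$, with
matrix $B( N ) = \big( b_{ij}( N ) \big)$.  Set $w_i = r$ for $i$ even
and $w_i = s$ for $i$ odd.  For each $j \geq 3$, define integers
$c_i = c_i^{(j)}$ for $i \in \BZ$ by
\begin{equation}
\label{equ:c}
  c_{-1} = -b_{j2} \;\; , \;\; c_0 = b_{j1} \;\; , \;\;
  c_{i-1} + c_{i+1} = w_i [ c_i ]_+ .
\end{equation}
Equation \eqref{equ:mutation} gives $b_{12}( N ) = r$,
$b_{21}( N ) = -s$, and
\begin{equation}
\label{equ:rows}
  b_{j1}( N ) = c_{2N} \;\; , \;\; b_{j2}( N ) = -c_{2N-1}.
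\end{equation}
In $\mu_1 B( N )$, the entries in these two positions are $-c_{2N}$
and $c_{2N+1}$.

\begin{Lemma}
\label{lem:growth}
If $( c_{-1} , c_0 ) \neq ( 0,0 )$, then $0 < c_i < c_{i+2}$ for all
large $i$.
\end{Lemma}

\begin{proof}
The numbers $\gamma_i = \sqrt{ w_i } \, c_i$ satisfy
$\gamma_{i-1} + \gamma_{i+1} = \sqrt{ rs } \, [ \gamma_i ]_+$, and
$\sqrt{ rs } > 2$.  So if $\gamma_i > 0$ and
$\gamma_i \geq \gamma_{i-1}$ for some $i$, then the sequence is
strictly increasing from $\gamma_i$ onwards and we are done.

Suppose that there is no such $i$.  The terms cannot all be positive,
for then $c_0 > c_2 > \cdots$ would be positive integers.  A
non-positive term must be followed by another one, so eventually
$\gamma_i \leq 0$.  The recurrence then forces $\gamma_i = 0$ for
large $i$, hence for all $i$, a contradiction.
\end{proof}

\begin{Definition}
A seed with $n \geq 3$ is {\em stable} if it satisfies \eqref{equ:rs}
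and $0 < c_i^{(j)} < c_{i+2}^{(j)}$ for all $j \geq 3$ and
$i \geq -3$.
\end{Definition}

\begin{Proposition}
\label{pro:stable}
Up to renumbering, a seed with a connected mutation-infinite matrix is
mutation equivalent to a stable seed.
\end{Proposition}

\begin{proof}
The matrix entries in the mutation class are unbounded, so after
renumbering some seed satisfies \eqref{equ:rs}.  Among all such seeds,
choose $\Sigma$ for which
\[
  J = \{\, j \geq 3 \mid ( b_{j1} , b_{j2} ) \neq ( 0,0 ) \,\}
\]
has as many elements as possible.  Replacing $\Sigma$ by $\Sigma( N )$
does not change $r$, $s$, or $J$.  By Lemma \ref{lem:growth} we can
therefore assume, for each $j \in J$, that the inequalities in the
definition of stability hold and that $b_{j1} \geq s+5$.  In
particular $b_{j1} > 0 > b_{j2}$.  It remains to show
$J = \{ 3, \ldots, n \}$.

If not, then connectedness gives $j \in J$ and $\ell \geq 3$ with
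$\ell \notin J$ and $b_{\ell j} \neq 0$.  The matrix $B' = \mu_j B$
has $b'_{21} = -s + b_{2j} b_{j1} \geq 5$.  For $i \geq 3$ with
$i \neq j$ it has
\[
  b'_{i1} = b_{i1} + [ b_{ij} ]_+ b_{j1}
  \;\; , \;\;
  b'_{i2} = b_{i2} + [ -b_{ij} ]_+ b_{j2}.
\]
Hence $( b'_{i1} , b'_{i2} ) \neq ( 0,0 )$ for each
$i \in J \cup \{ \ell \}$, the case $i = j$ being clear.  After
interchanging $1$ and $2$, this contradicts the choice of $\Sigma$.
\end{proof}

The motion of a stable seed is governed by the matrix
\[
  U = \begin{pmatrix} rs-1 & -s \\ r & -1 \end{pmatrix}
  \in \SL_2( \BZ ).
\]
Its trace $\tau = rs-2$ is at least $3$, so $\tau^2 - 4$ is not a
square.  Hence $U$ has infinite order and no rational eigenvector.

\begin{Proposition}
\label{pro:linear}
Let $\Sigma$ be a stable seed.
\begin{enumerate}
  \item There are an integer matrix $C$ and a linear map
  $\Lambda : \mathrm{M}_2( \BQ ) \rightarrow \mathrm{M}_n( \BQ )$ such
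  that $B( N ) = C + \Lambda( U^N )$ for $N \geq -1$.

\smallskip

  \item For each $k$, the $k$th columns of $B( 0 )$ and of
  $B( 1 ) - B( -1 )$ are linearly independent.

\smallskip

  \item For each $k$, we have $\max_i | b_{ik}( N ) | \rightarrow
  \infty$ as $N \rightarrow \infty$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i)  Let $j,\ell \geq 3$.  In each mutation from $\Sigma( -1 )$
onwards, the entries in rows $j$ and $\ell$ of the column being
mutated are both positive.  So by \eqref{equ:mutation} the entry
$b_{j\ell}$ does not change.  Since $c_i > 0$ for $i \geq -3$,
Equation \eqref{equ:c} gives
\[
  \begin{pmatrix} b_{j1}( N ) \\ -b_{j2}( N ) \end{pmatrix}
  = U^N v_j
  \quad \mbox{where} \quad
  v_j = \begin{pmatrix} b_{j1} \\ -b_{j2} \end{pmatrix}.
\]
Finally, $b_{1j}( N )$ and $b_{2j}( N )$ are fixed non-zero rational
multiples of $b_{j1}( N )$ and $b_{j2}( N )$.

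(ii)  Let $k \in \{ 1,2 \}$.  In row $3-k$, the first of the two
columns is non-zero and the second is zero.  In row $3$ the second is
non-zero, by \eqref{equ:rows} and stability.

Now let $k \geq 3$.  Up to rescaling rows, the parts of the two
columns in rows $1$ and $2$ are $v_k$ and
$( U - U^{-1} )v_k = 2Uv_k - \tau v_k$.  They are independent because
the non-zero rational vector $v_k$ is not an eigenvector of $U$.

(iii)  By stability, $| b_{j1}( N ) |$, $| b_{j2}( N ) |$, and
$| b_{1j}( N ) |$ tend to infinity for each $j \geq 3$.
\end{proof}

\section{Solving the congruences I: Primes}
\label{sec:primes}

This section supplies the sign $-1$ in Equation
\eqref{equ:congruence}.  We write $\nu( b )$ for the exponent of $2$
in a non-zero integer $b$.  In the proof, the primes are chosen to be
squares modulo each other, so that quadratic reciprocity is no
obstacle.

\begin{Lemma}
\label{lem:primes}
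Let integers $e_{ik} \geq 0$ be given for $i \neq k$ in
$\{ 1, \ldots, n \}$.  There are distinct odd primes
$p_1, \ldots, p_n$ such that, for all $i \neq k$, the multiplicative
order of $p_i$ modulo $p_k$ is $2^{ e_{ik} }$ times an odd number.
\end{Lemma}

\begin{proof}
Fix $E \geq 2$ greater than all the $e_{ik}$.  We choose the primes
one at a time, each with $\nu( p_k - 1 ) = E$.  Suppose that $p_i$ has
been chosen for $i < k$.  Let $\zeta_m$ denote a primitive $m$th root
of unity, let $\rho_i$ be the positive $2^E$th root of $p_i$, and set
\[
  \BK = \BQ( \zeta_{ 2^{E+1} } , \zeta_{p_1} , \ldots ,
             \zeta_{ p_{k-1} } )
  \;\; , \;\;
  \BL = \BK( \rho_1 , \ldots , \rho_{k-1} ).
\]
Both fields are Galois over $\BQ$, and $\BK$ is abelian.  As
$p_i \equiv 1 \pmod 4$, we have
$\rho_i^{ 2^{E-1} } = \sqrt{ p_i } \in \BQ( \zeta_{p_i} )$.

We claim that the homomorphism
\[
  ( \BZ / 2^{E-1} )^{k-1} \rightarrow
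  \BK^{\times} / ( \BK^{\times} )^{ 2^{E-1} }
\]
defined by the $\sqrt{ p_i }$ is injective.  Otherwise its kernel has
an element of order $2$.  This means
$( \sqrt{q} \, )^{ 2^{E-2} } = \xi^{ 2^{E-1} }$ where $\xi \in \BK$
and $q > 1$ is a product of distinct $p_i$.  Then $\sqrt{q} / \xi^2$
is a $2^{E-2}$th root of unity, hence a square in $\BK$, so
$\sqrt[4]{q} \in \BK$.  This is impossible because
$\BQ( \sqrt[4]{q} )$ is not Galois over $\BQ$.  By Kummer theory, it
follows that $\operatorname{Gal}( \BL/\BK )$ can multiply the $\rho_i$
by arbitrary $2^{E-1}$th roots of unity, independently of each other.

For $i < k$, pick an integer $t_i$ of order $2^{ e_{ki} }$ modulo
$p_i$.  Define $\sigma \in \operatorname{Gal}( \BK/\BQ )$ by
\[
  \sigma( \zeta_{ 2^{E+1} } ) = \zeta_{ 2^{E+1} }^{ 1 + 2^E }
  \;\; , \;\;
  \sigma( \zeta_{p_i} ) = \zeta_{p_i}^{t_i}.
\]
Since $e_{ki} < E$, the integer $t_i$ is a square modulo $p_i$, so
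$\sigma$ fixes $\sqrt{ p_i }$.  Thus any extension of $\sigma$ to
$\BL$ multiplies $\rho_i$ by a $2^{E-1}$th root of unity $\eta_i$.  By
the previous paragraph we can choose the extension such that $\eta_i$
has order $2^{ e_{ik} }$ for each $i < k$.

By the Chebotarev density theorem, there is an odd prime $p_k$,
different from the earlier ones and unramified in $\BL$, such that
$\sigma$ is the Frobenius element of a prime ideal $\mathfrak{p}$
above $p_k$.  The action on roots of unity shows that
$\nu( p_k - 1 ) = E$ and $p_k \equiv t_i \pmod{ p_i }$, so $p_k$ has
the desired order modulo $p_i$.  The action on $\rho_i$ shows that
\[
  p_i^{ ( p_k - 1 )/2^E } = \rho_i^{ p_k - 1 }
  \equiv \eta_i \pmod{ \mathfrak{p} }.
\]
The exponent on the left is odd, and $\eta_i$ still has order
$2^{ e_{ik} }$ modulo $\mathfrak{p}$.  So $p_i$ has the desired order
modulo $p_k$.
\end{proof}

\section{Solving the congruences II: Prime powers}
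\label{sec:powers}

We use the following standard facts, where $p$ is an odd prime.  The
logarithm $\log : \BZ_p^{\times} \rightarrow p\BZ_p$ is a homomorphism
whose kernel consists of the roots of unity, and it maps
$1 + p^e \BZ_p$ bijectively onto $p^e \BZ_p$ for $e \geq 1$.  If a
matrix $V$ over $\BZ_p$ is congruent to the identity modulo $p$, then
the entries of $V^z = \exp( z \log V )$ are power series in $z$ whose
coefficients tend to $0$.  Finally, Hensel's lemma says that a power
series $g$ over $\BZ_p$, with coefficients tending to $0$ and
$| g( 0 ) |_p < | g'( 0 ) |_p^2$, has a zero in $\BZ_p$.

\begin{Proposition}
\label{pro:admissible}
Let $\Sigma$ be a stable seed.  There are distinct odd primes
$p_1, \ldots, p_n$, and for each $i$ an infinite set $A_i$ of powers
of $p_i$, such that each $a \in A_1 \times \cdots \times A_n$ is
admissible for $\Sigma( N )$ for infinitely many $N \geq 0$.
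\end{Proposition}

\begin{proof}
The primes:  Set $1^* = 2$, and $k^* = 1$ for $k \geq 2$.  Then
$b_{k^*k} \neq 0$ for each $k$.  Apply Lemma \ref{lem:primes} with
$e_{k^*k} = \nu( b_{k^*k} ) + 1$ and all other $e_{ik}$ equal to $0$.
Let $h$ be the largest odd divisor of $\prod_k ( p_k - 1 )$ and set
$q_i = p_i^h$.  Modulo $p_k$, the order of $q_{k^*}$ is then
$2^{ \nu( b_{k^*k} ) + 1 }$, while $q_i \equiv 1$ for
$i \neq k, k^*$.

The matrix $U$ has finite order modulo each positive integer.  So by
Proposition \ref{pro:linear}(i) there is $T \geq 1$ such that
$V = U^T$ is congruent to the identity modulo $p_1 \cdots p_n$, and
$\nu\big( b_{k^*k}( Tz ) \big) = \nu( b_{k^*k} )$ for all $k$ and all
integers $z \geq 0$.

We will take $N = Tz$ and $a_i = q_i^{m_i}$, with $m_1, \ldots, m_n$
odd and positive.  The $a_i$ are pairwise coprime.  By the choices
just made, the left hand side of \eqref{equ:congruence} for
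$\Sigma( Tz )$ is congruent to $-1$ modulo $p_k$.  Taking the
$p_k$-adic logarithm of its negative, we see that $a$ is admissible
for $\Sigma( Tz )$ if and only if
\begin{equation}
\label{equ:L}
  L_k( m,z ) := \sum_{ i \neq k } m_i \lambda_{ik} \, b_{ik}( Tz )
  \; \in \; a_k \BZ_{p_k}
  \quad \mbox{for} \quad 1 \leq k \leq n.
\end{equation}
Here $\lambda_{ik}$ is the $p_k$-adic logarithm of $q_i$.  It is
non-zero since $q_i$ is not a root of unity.

One prime at a time:  Fix $k$ and write $p = p_k$.  The formula
$B( Tz ) = C + \Lambda( V^z )$ extends $L_k$ to $m \in \BZ_p^n$ and
$z \in \BZ_p$.  It is linear in $m$, and a power series in $z$ with
coefficients tending to $0$.

The matrix $\log V$ lies in the two-dimensional algebra $\BQ_p[ U ]$.
It has trace zero since $\det V = 1$, and it is non-zero since $U$ has
infinite order.  Hence $\log V = \kappa ( U - U^{-1} )$ with
$\kappa \in \BQ_p^{\times}$.  So the derivative of $B( Tz )$ at
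$z = 0$ is
\[
  \Lambda( \log V ) = \kappa \big( B( 1 ) - B( -1 ) \big).
\]
By Proposition \ref{pro:linear}(ii), the two linear forms
\[
  m \mapsto L_k( m,0 )
  \;\; , \;\;
  m \mapsto \frac{ \partial L_k }{ \partial z }( m,0 )
\]
are therefore linearly independent over $\BQ_p$.  Pick
$m^{(k)} \in \BZ_p^n$ at which the first vanishes and the second does
not.  Multiply $L_k$ by a power of $p$ to make all its coefficients
$p$-adic integers.  The hypothesis of Hensel's lemma then holds for
$m = m^{(k)}$, and by continuity for all $m$ in a neighbourhood $W_k$
of $m^{(k)}$ in $\BZ_p^n$.  So
\begin{equation}
\label{equ:zero}
  \mbox{for each $m \in W_k$ there is $z_k \in \BZ_{p_k}$ with
  $L_k( m,z_k ) = 0$.}
\end{equation}

All primes together:  The numbers $2, p_1, \ldots, p_n$ are distinct
primes.  By the Chinese remainder theorem there are infinite
arithmetic progressions $S_1, \ldots, S_n$ of odd positive integers
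such that $S_1 \times \cdots \times S_n \subseteq W_k$ for each $k$.
Set $A_i = \{\, q_i^{m_i} \mid m_i \in S_i \,\}$.

Fix $m \in S_1 \times \cdots \times S_n$, and thereby $a$.  Take
$z_1, \ldots, z_n$ from \eqref{equ:zero}.  By continuity, Equation
\eqref{equ:L} holds for each integer $z \geq 0$ which is sufficiently
close to $z_k$ in $\BZ_{p_k}$ for every $k$.  A second use of the
Chinese remainder theorem gives infinitely many such $z$.
\end{proof}

\section{From mutation-infinite matrices to friezes without ones}
\label{sec:main}

The next theorem contains part (i) of the Main Theorem.

\begin{Theorem}
\label{thm:main}
Let $B$ be a connected mutation-infinite exchange matrix.
\begin{enumerate}
  \item There are distinct primes $p_1, \ldots, p_n$ and infinite sets
  $A_i$ of powers of $p_i$ with the following property.  For each
  $a \in A_1 \times \cdots \times A_n$ and each $K \geq 1$, there is a
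  frieze on $B$ which has the values $a_1, \ldots, a_n$ on one cluster
  and is greater than $K$ on every other cluster variable.

\smallskip

  \item For each $K \geq 1$, the friezes on $B$ all of whose values
  exceed $K$ are Zariski dense.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i)  Choose a stable seed $\Sigma$ by Proposition \ref{pro:stable},
and take the $p_i$ and $A_i$ from Proposition \ref{pro:admissible}.
Given $a$, Proposition \ref{pro:Phi} provides a frieze
\[
  f_N = \Phi\big( \Sigma( N ) , a \big)
\]
for each $N$ in an infinite set of positive integers.  All limits
below are taken in this set.  As each $a_i$ is at least $2$, the left
hand side of \eqref{equ:bound} for $\Sigma( N )$ is at least
$\max_i 2^{ | b_{ik}( N ) | }$.  This tends to infinity by Proposition
\ref{pro:linear}(iii), while $a$ stays fixed.  So Proposition
\ref{pro:bound} applies to $f_N$ when $N$ is large.

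(ii)  We show that a ratio of logarithms has an irrational limit, a
device used for unitary friezes of rank two in \cite{dSGZ}.  Write the
cluster of $\Sigma( N )$ as $( y_{2N} , y_{2N+1} , x_3 , \ldots , x_n
)$.  For $i \geq 0$ the exchange relations are
\begin{equation}
\label{equ:y}
  y_i y_{i+2}
  = y_{i+1}^{ w_{i+1} } + \prod_{ j \geq 3 } x_j^{ c_i^{(j)} }.
\end{equation}
Let $g \in \cA$ be non-zero and expand it as
$g = \sum g_{uv}( x_3 , \ldots , x_n ) \, y_0^u y_1^v$.  Since the
$A_i$ are infinite, we can choose $a$ such that each $a_i$ exceeds $K$
and some $g_{uv}( a_3 , \ldots , a_n )$ is non-zero.  By the proof of
(i), all values of $f_N$ exceed $K$ when $N$ is large.  It is enough
to prove that also $f_N( g ) \neq 0$ when $N$ is large.

Let $\ell_i$ be the real logarithm of $f_N( y_i )$, and set
$\pi_i = \prod_{ j \geq 3 } a_j^{ c_i^{(j)} }$.  Equation
\eqref{equ:y} becomes
\[
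  \ell_i = w_{i+1} \ell_{i+1} - \ell_{i+2} + \varepsilon_i
  \quad \mbox{where} \quad
  \varepsilon_i
  = \log\bigg( 1 + \frac{ \pi_i }{ f_N( y_{i+1} )^{ w_{i+1} } } \bigg).
\]
Define vectors by $\omega_{-1} = ( 0,-1 )$, $\omega_0 = ( 1,0 )$, and
$\omega_{i+1} = w_{i+1} \omega_i - \omega_{i-1}$.  Induction on
$t \geq 0$ gives
\[
  ( \ell_0 , \ell_1 )
  = \ell_t \, \omega_t - \ell_{t+1} \, \omega_{t-1}
    + \sum_{i=0}^{t-1} \varepsilon_i \, \omega_i,
\]
and for $t = 2N$ this reads
\begin{equation}
\label{equ:combination}
  ( \ell_0 , \ell_1 )
  = ( \log a_1 ) \, \omega_{2N}
    + ( \varepsilon_{2N-1} - \log a_2 ) \, \omega_{2N-1}
    + \sum_{i=0}^{2N-2} \varepsilon_i \, \omega_i.
\end{equation}
Write $\sqrt{ rs } = \theta + \theta^{-1}$ with $\theta > 1$, and set
$\langle i \rangle = ( \theta^i - \theta^{-i} )/( \theta -
\theta^{-1} )$.  Solving the recurrence gives
\[
  \sqrt{ w_{i+1} } \; \omega_i
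  = \big( \sqrt{s} \, \langle i+1 \rangle \, , \,
          \sqrt{r} \, \langle i \rangle \big).
\]
So for $i \geq 1$ the coordinates of $\omega_i$ are positive integers,
and their ratio tends to the irrational number
\[
  \alpha = \theta \sqrt{ s/r } = \frac{ rs + \sqrt{ \tau^2 - 4 } }{ 2r }.
\]

Now let $N \rightarrow \infty$.  We have
$\varepsilon_{2N-1} = \log( 1 + \pi_{2N-1}/a_1^r ) \rightarrow
\infty$, so the coefficients in \eqref{equ:combination} are eventually
non-negative and $\ell_1 \rightarrow \infty$.  For fixed $i$, the
coefficient of $\omega_i$ stays below $\log( 1 + \pi_i )$.  Hence any
fixed finite set of terms becomes negligible, and
$\ell_0 / \ell_1 \rightarrow \alpha$.  Consequently
\[
  f_N( y_0^u y_1^v ) = \exp\big( ( u\alpha + v + o( 1 ) ) \ell_1 \big).
\]
The numbers $u\alpha + v$ are distinct for distinct $( u,v )$.  So one
of the non-zero terms of $f_N( g )$ dominates the others, and
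$f_N( g ) \neq 0$ for large $N$.
\end{proof}

\begin{Remark}
The smallest value of a frieze is invariant under automorphisms of
$\cA$ which permute the cluster variables.  Hence the friezes without
ones fall into infinitely many orbits.

Nor can ones be found by admitting more functions.  Let $X$ be a
non-constant Laurent polynomial with non-negative integer coefficients
in the cluster of Theorem \ref{thm:main}(i), and suppose that $X$ is
also a Laurent polynomial over $\BZ$ in the $n$ adjacent clusters.  If
$X$ is a polynomial then $X( a ) \geq \min_i a_i$, and if not then the
proof of Proposition \ref{pro:bound} gives $X( a ) > K$.
\end{Remark}

\begin{Corollary}
\label{cor:SLk}
Let $k,\ell \geq 3$ satisfy $( k-2 )( \ell-2 ) > 4$, and let
$K \geq 1$.  There is an integer $k \times ( k+\ell )$--matrix at
which the Pl\"ucker coordinates with cyclically consecutive indices
are $1$, while all other Pl\"ucker coordinates, and all other cluster
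variables of the Grassmannian $\operatorname{Gr}( k,k+\ell )$, are
integers greater than $K$.
\end{Corollary}

\begin{proof}
By \cite{S}, the homogeneous coordinate ring of the Grassmannian is a
cluster algebra.  Its frozen variables are the consecutive Pl\"ucker
coordinates, and the other Pl\"ucker coordinates are cluster
variables.  The mutable part of its quiver is connected, and is
mutation-infinite by \cite[prop.\ 12.11]{FoST}.  Give the frozen
variables the value $1$, and the cluster variables the values of a
frieze from Theorem \ref{thm:main}(ii).  This defines a point of the
Grassmannian.  Represent it by a matrix whose first $k$ columns form
the identity.  Up to sign the remaining entries are Pl\"ucker
coordinates, so they are integers.
\end{proof}

By \cite{BFGST}, such a matrix defines a tame $\SL_k$-frieze of width
$\ell-1$ whose entries are among its Pl\"ucker coordinates.  For
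$k = 3$ the corollary covers all widths from $6$ onwards.

\begin{Remark}
The method says nothing in rank two, where the exchange matrix only
changes sign under mutation.  If $rs \geq 5$, then de Saint Germain
and Zhang conjecture that there are infinitely many orbits of friezes,
and they prove it for $\{ r,s \} = \{ 2,3 \}$, see
\cite[sec.\ 1.3]{dSGZ}.  We do not settle their conjecture.
\end{Remark}

\section{From enough ones to unpunctured surfaces}
\label{sec:converse}

The following proposition extends a frieze of type $D_4$ due to
Thomas, see \cite{BM}, by adding ones.  Such extensions were used in
Dynkin and affine type in \cite{GM} and \cite{GS}.

\begin{Proposition}
\label{pro:D4}
If a quiver $Q$ has a full subquiver which is an orientation of the
Dynkin diagram $D_4$, then some frieze on $Q$ does not have enough
ones.
\end{Proposition}

\begin{proof}
By mutating at leaves of the subquiver, we can assume that its three
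arrows point to its centre.  Let $\Sigma = ( x,Q )$.  Let $a$ be $3$
at the centre, $2$ at the three leaves, and $1$ at all other vertices.
Then $P_k( a )$ is $9$ at the centre and $4$ at the leaves, so $a$ is
admissible.  Set $f = \Phi( \Sigma,a )$.

Suppose that $f$ is $1$ on a cluster $y$.  By Lemma \ref{lem:ones},
the cluster $y$ contains $x_j$ for each $j$ outside the subquiver.  By
\cite[thm.\ 6.2]{CL}, the seeds which contain a given set of cluster
variables form a connected subgraph of the exchange graph.  So $y$ is
reached from $x$ by mutations inside the subquiver.  Since the other
variables have value $1$, the values produced by such mutations are
values of the frieze on $D_4$ given by $( 3,2,2,2 )$.

All cluster variables of type $D_4$ arise by mutating alternately at
the centre and at the three leaves.  The equations $3 \cdot 3 = 1 +
2^3$ and $2 \cdot 2 = 1 + 3$ show that their values are all $2$ or
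$3$.  This contradicts the choice of $y$.
\end{proof}

We can now prove part (ii) of the Main Theorem.

\begin{Theorem}
\label{thm:converse}
Let $Q$ be a connected quiver with at least three vertices.  Every
frieze on $Q$ has enough ones if and only if $Q$ is the quiver of a
triangulation of an unpunctured marked surface.
\end{Theorem}

\begin{proof}
The implication ``if'' is \cite[cor.\ 4.14]{FT}.  Conversely, suppose
that every frieze on $Q$ has enough ones.  By Theorem \ref{thm:main},
the mutation class of $Q$ is finite.  By the classification in
\cite{FeST}, either $Q$ comes from a triangulated marked surface, or
it is mutation equivalent to one of
\[
  E_6 , E_7 , E_8 , \;\;
  \widetilde{E}_6 , \widetilde{E}_7 , \widetilde{E}_8 , \;\;
  E_6^{(1,1)} , E_7^{(1,1)} , E_8^{(1,1)} , \;\;
  X_6 , X_7.
\]
Each of these eleven quivers has a vertex which is joined by single
arrows to three pairwise non-adjacent vertices: the branch vertex for
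the first six, an end of the double arrow for the next three, and the
central vertex for the last two.  So they are excluded by Proposition
\ref{pro:D4}.

Hence $Q$ comes from a surface.  If the surface has a puncture, then
by \cite[cor.\ 3.12]{FT} it is a once punctured digon, a once
punctured triangle, or a twice punctured monogon.  The first gives
only two vertices.  The second has type $A_3$, so has the same quivers
as a hexagon.  The third has the same quivers as an annulus with two
marked points on each boundary component, since both have a
triangulation whose quiver is a square with alternating orientation.
\end{proof}

\appendix

\section{A link to cluster categories}
\label{app:cat}

Holm and J\o rgensen observed in \cite[app.\ A]{HJ} that their
bijection is obtained by specialising the Caldero--Chapoton map at a
cluster tilting subcategory.  They left open whether categorical
methods can account for its injectivity and surjectivity.  Here is
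what happens for the cluster category $\sC$ of a connected acyclic
quiver $Q$ with at least three vertices.

By \cite{CK}, the Caldero--Chapoton map identifies the indecomposable
rigid objects of $\sC$ with the cluster variables, and the basic
cluster tilting objects with the clusters.  Setting a cluster equal to
$1$ therefore gives a map
\[
  \{\, \mbox{basic cluster tilting objects of $\sC$} \,\} / \cong
  \;\; \longrightarrow \;\;
  \{\, \mbox{friezes on $Q$} \,\}.
\]
It is always injective, by Lemma \ref{lem:ones}.

It is surjective if and only if $Q$ has type $A$ or $\widetilde{A}$.
Indeed, these types come from discs and annuli.  The other Dynkin and
Euclidean types are covered by Proposition \ref{pro:D4}.  If $Q$ is
wild then it is mutation-infinite by \cite{BuR}, and Theorem
\ref{thm:main} gives friezes which exceed any prescribed bound on all
non-zero rigid objects of $\sC$.  So surjectivity is not a formal
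property of cluster categories.

\end{document}
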